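\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\stab}{\stackrel{\mathcal L-s}{\longrightarrow}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{An integral test for the fluctuations of power variations\\ of L\'evy driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second order infill asymptotics of the $p$th power variation of $k$th order increments of a moving average whose kernel behaves like $t^\alpha$ at $0$, with non-integer $\alpha$. The driver is a general symmetric L\'evy process in the ergodic regime. Its L\'evy measure $\nu$ need not be regularly varying, and it may have a Brownian component. Let $r=\max\{p,1/(k-\alpha)\}$. For pure jump drivers we show that the power variation is asymptotically normal if and only if $\int_{-1}^1|x|^{2r}\,\nu(dx)=\infty$. Otherwise it fluctuates like a compensated sum of $r$th powers of the jumps, and for $p\le 1/(k-\alpha)$ this holds in probability. We also find the exact order of the fluctuations, critical cases included. In particular, the stable limit law known for stable drivers is not universal: it fails for tempered and for truncated stable drivers.
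\end{abstract}

\section{Introduction and main results}\label{sec1}

Power variations are the basic tool for reading off the local structure of a process from one densely sampled path. Their fluctuations are well understood for It\^o semimartingales \cite{JP} and for Gaussian processes of fractional type \cite{BCP,BM,T}. For L\'evy processes, Jacod \cite{J} obtained the limit laws without any regularity assumption on the L\'evy measure. Much less is known about processes that are both fractional and driven by jumps.

The standard model of this kind is the stationary increments moving average
\begin{equation}\label{X}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,dL_s,\qquad t\ge0,
\end{equation}
defined on a probability space $(\Omega,\mathcal F,\PP)$. Here $L$ is a symmetric L\'evy process on $\R$ with Gaussian variance $\sigma^2\ge0$ and L\'evy measure $\nu$. The functions $g,g_0$ vanish on $(-\infty,0]$, and $g(t)\sim t^\alpha$ as $t\downarrow0$. For $k\in\mathbb N$ and $p>0$ we consider
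\[
V_n=\sum_{i=k}^n|\Delta^n_{i,k}X|^p,\qquad \Delta^n_{i,k}X=\sum_{j=0}^k(-1)^j\binom kj X_{(i-j)/n}.
\]

For $\sigma=0$ and $\alpha>0$, Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP} found three first order regimes for $V_n$, depending on the Blumenthal--Getoor index $\beta$ of $L$; see \cite{BP} for critical cases and \cite{BHP18} for stochastic volatility. In two of the regimes the first order limit is already random. The third is the ergodic regime $p<\beta$, $\alpha<k-1/\beta$, where the main question concerns the fluctuations. These were found in \cite{BLP,BLP17} for exactly $\beta$-stable $L$ and $p<\beta/2$, and extended to other functionals in \cite{BHP19}. The limit is normal if $(k-\alpha)\beta>2$ and $(k-\alpha)\beta$-stable if $(k-\alpha)\beta<2$. The proofs rest on the self-similarity of $L$. In \cite[Section 2.4]{BLP} the results are expected to persist for locally stable drivers, such as tempered or truncated stable processes.

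We solve the problem for general symmetric drivers. The answer is an integral test in the exponent $r$ given by
\[
\gamma=k-\alpha,\qquad \tau=1/\gamma,\qquad r=\max\{p,\tau\}.
\]
For $\rho>0$ let $J(\rho)=\int_{|x|\le1}|x|^\rho\,\nu(dx)$, except that we put $J(\rho)=\infty$ when $\sigma>0$ and $\rho<2$. Write $(\alpha)_j=\alpha(\alpha-1)\cdots(\alpha-j+1)$ and $(\alpha)_0=1$.

\medskip\noindent\textbf{Assumption (A):} The number $\alpha\in(-1/2,k-1/2)$ is not an integer. The function $g$ is $C^{k+1}$ on $(0,\infty)$ and $g^{(j)}(t)\sim(\alpha)_jt^{\alpha-j}$ as $t\downarrow0$ for $j=0,\dots,k+1$. The function $|g^{(k)}|$ is eventually non-increasing, and the integrals \eqref{X} exist in the sense of \cite{RR}.

\medskip\noindent\textbf{Assumption (B):} We have $\nu\ne0$, $J(\tau)=\infty$, $0<p<2$ and $2\alpha p>-1$.

\medskip
The last inequality is automatic if $\alpha>0$ or $p\le1$. The condition $J(\tau)=\infty$ holds whenever $\alpha<k-1/\beta$ or $\sigma>0$, so (B) contains the whole ergodic regime of \cite{BLP}. Note that $\tau\in(0,2)$ and $\tau\ne1$.

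Since $V_n$ may have no moments, we centre and scale it on an event without very large jumps. Fix $Q>0$ with $\nu([-Q,Q])>0$. Let $\bar g(s)=1$ for $s\in[-1,1]$ and $\bar g(s)=\sup_{0\le t\le1}|g^{(k)}(t-s)|$ for $s<-1$, and set
\[
\Omega_Q=\{|\Delta L_s|\,\bar g(s)\le Q\text{ for all }s\le1\},\qquad b_n=\E[V_n\,|\,\Omega_Q],\qquad s_n^2=\var(V_n\,|\,\Omega_Q).
\]
If $L$ has bounded jumps and $Q$ is large, these are the ordinary mean and variance. Define
\[
\ell(y)=y^2\wedge|y|^\tau,\qquad
\Lambda(y)=\begin{cases}y^2,&|y|\le1,\\ |y|^r\big(1+\1_{\{p=\tau\}}\log|y|\big),&|y|>1,\end{cases}
\]
and determine $a_n,v_n>0$ by
\begin{equation}\label{an}
\frac{\sigma^2}{a_n^2}+\int_{|x|\le Q}\ell(x/a_n)\,\nu(dx)=n,\qquad v_n^2=n+\int_{|x|\le Q}\Lambda(x/a_n)^2\,\nu(dx).
\end{equation}
The typical size of an increment is $n^{-\alpha}a_n$.

Next we describe the non-Gaussian limit. Let $h(t)=\sum_{j=0}^k(-1)^j\binom kj(t-j)_+^\alpha$, where $t_+^\alpha=0$ for $t\le0$. For $t\in(0,1)$ put
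\[
W(t)=1\quad\text{if }p\le\tau,\qquad W(t)=\sum_{l\ge0}|h(l+t)|^p\quad\text{if }p>\tau.
\]
Let $(T_l)$ enumerate the jump times of $L$ in $(0,1]$. On an extension of the probability space, let $U_1,U_2,\dots$ be uniform on $(0,1)$ and let $\mathcal N$ be standard normal, all independent of each other and of $\mathcal F$. When $J(2r)<\infty$ we define, as a limit in probability,
\begin{equation}\label{Z}
Z=\lim_{\delta\downarrow0}\Big(\sum_{l:\,|\Delta L_{T_l}|>\delta}|\Delta L_{T_l}|^rW(U_l)-\E[W(U_1)]\int_{\delta<|x|\le Q}|x|^r\,\nu(dx)\Big)+\1_{\{r=1\}}\sigma\eta\,\mathcal N .
\end{equation}
The last term is present only in the \emph{mixed case} $\sigma>0$, $p=1>\tau$. There $\eta^2=\sum_{d\in\mathbb Z}\cov(|G_0|,|G_d|)$, where $G_d$ is the Wiener integral of $h(d-\cdot)$. The variance of $Z$ given $\Omega_Q$ is
\[
\varsigma^2=\E[W(U_1)^2]\int_{|x|\le Q}|x|^{2r}\,\nu(dx)+\1_{\{r=1\}}\sigma^2\eta^2 .
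\]
We write $\stab$ for $\mathcal F$-stable convergence in law, and $\asymp$ for equality up to bounded factors.

\begin{theo}[Size of the fluctuations]\label{th1}
Under (A) and (B) we have
\[
s_n\asymp(n^{-\alpha}a_n)^p\,v_n .
\]
Moreover, $v_n\asymp\Lambda(1/a_n)$ if $J(2r)<\infty$, and $v_n/\Lambda(1/a_n)\to\infty$ if $J(2r)=\infty$.
\end{theo}

\begin{theo}[Second order asymptotics]\label{th2}
Under (A) and (B) the following holds with respect to the unconditioned measure $\PP$.
\begin{itemize}
\item[(i)] If $J(2r)=\infty$, then $(V_n-b_n)/s_n\stab\mathcal N$.
\item[(ii)] If $J(2r)<\infty$ and $p\le\tau$, then $(V_n-b_n)/s_n\toop Z/\varsigma$.
\item[(iii)] If $J(2r)<\infty$ and $p>\tau$, then $(V_n-b_n)/s_n\stab Z/\varsigma$.
\end{itemize}
In particular, $V_n$ is asymptotically normal under some deterministic centring and scaling if and only if $J(2r)=\infty$.
\end{theo}

The last assertion follows from (i)--(iii) by the convergence of types theorem, because $Z$ is infinitely divisible with a non-zero L\'evy measure.

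Section~\ref{sec2} compares the theorems with earlier work and explains the method. Section~\ref{sec3} collects notation and elementary estimates. Theorems~\ref{th1} and~\ref{th2} are proved in Sections~\ref{sec4} and~\ref{sec5}, and two technical lemmas are placed in the Appendix.

\section{Related results, remarks and extensions}\label{sec2}

\subsection{Stable-like drivers}
Suppose that $\sigma=0$ and $\nu(|x|>y)\asymp y^{-\beta}$ as $y\downarrow0$, with $\tau<\beta<2$. Then $a_n\asymp n^{-1/\beta}$. With $\epsilon=\1_{\{p=\tau\}}$, the theorems give the following table.
\[
\begin{array}{c|c|c}
 &\text{order of }v_n&\text{limit}\\ \hline
r<\beta/2&n^{1/2}&\text{normal}\\
r=\beta/2&n^{1/2}(\log n)^{1/2+\epsilon}&\text{normal}\\
r>\beta/2&n^{r/\beta}(\log n)^{\epsilon}&Z/\varsigma
\end{array}
\]
For stable $L$ and $p<\beta/2$, the first and last rows have the rates and the types of limit law found in \cite{BLP,BLP17,BHP19}. The critical row and the powers $p\ge\beta/2$ are outside the second order theory of those papers.

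In case (ii) the L\'evy measure of $Z$ is the image of $\nu$ under $x\mapsto|x|^\tau$. The limit therefore determines all of $\nu$, and it is a stable law only if $\nu$ is a stable L\'evy measure. For example, let $\nu(dx)=|x|^{-1-\beta}e^{-|x|}dx$, $g(t)=t_+^\alpha e^{-t}$, $g_0=0$, $k=1$, $0<\alpha<1-1/\beta$ and $p<\beta/2$. Then $Z$ has moments of all orders, and no normalisation of $V_n$ has a non-degenerate stable limit. The same is true for truncated stable drivers. So the expectation in \cite[Section 2.4]{BLP} is correct for asymptotic normality, with the centring $b_n$, and false for the stable limit.

No scaling limit of $L$ is needed. Take $\sigma=0$ and $\nu=\sum_jx_j^{-\beta}(\delta_{x_j}+\delta_{-x_j})$ with $x_j=2^{-j!}$ and $\tau<\beta<2$. The sequence $a_n$ is not regularly varying. Nevertheless $(V_n-b_n)/s_n$ converges along the full sequence, and its limit is normal exactly when $2r\le\beta$.

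\subsection{L\'evy processes and the Gaussian case}
Theorem~\ref{th2} is the counterpart for moving averages of the results in \cite[Section 2]{J}. For the independent increments of $L$ itself, Jacod shows that $J(2p)$ decides between a normal limit and a compensated sum of $p$th powers of the jumps, with a mixed limit when $p=1$ and $\sigma>0$. Memory replaces $p$ by $r$. Indeed, a jump $x$ dominates about $(|x|/a_n)^\tau$ consecutive increments, so it contributes at least this amount to the rescaled sum, however small $p$ is.

This has a consequence for Gaussian models. Let $k=1$ and $0<\alpha<1/2$. For fractional Brownian motion the limit is normal or of Rosenblatt type \cite{BM,T}. Here $\tau>1$, so $J(2r)<\infty$ for every driver. Hence, if jumps of any positive intensity are added to the driving Brownian motion, the limit becomes $Z/\varsigma$ for every $p<2$. For L\'evy processes with a Brownian component, in contrast, the powers $p<1$ remain asymptotically normal.

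\subsection{Discrete moving averages and the method of proof}
Surgailis \cite{S02,S04} discovered that one large innovation can govern the sum of a bounded function of a moving average. His reduction to a sum of independent terms, based on the projections of Ho and Hsing \cite{HH}, is the model for our first chaos term. Approximation by finitely dependent variables is used for stable moving averages in \cite{PT,BLP}, and Poisson analysis is used in \cite{BPT}. The recent paper \cite{SS} treats sums of $p$th powers of a fixed stationary stable process in the short memory regime.

As in \cite{BLP,PTA}, we compute covariances through characteristic functions, and we use the Fourier representation of $|y|^p$ from \cite{BLP}. The difficulty is that the rescaled increments form a triangular array which need not converge and may have no bounded correlation length. Two observations overcome this. First, the power tail of the kernel forces a polynomial lower bound on the characteristic exponents, whatever $\nu$ is (Lemma~\ref{osc}). Second, the dependence can be controlled by a single length $m$, defined in \eqref{cNm}, which may diverge but is always $o(n)$.

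\subsection{Further remarks}
Our results have some limitations. Assumption (A) involves one more derivative of $g$ than \cite{BLP}. It also excludes integer $\alpha$, for which $h$ has compact support and the mechanism above is absent. We centre by the conditional mean and do not expand it, since an expansion would need further information on $\nu$. Symmetry is essential to the proof, and we do not treat asymmetric drivers or stochastic volatility.

\section{Preliminaries}\label{sec3}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $n$, of the indices $i,j\in\{k,\dots,n\}$ and of the variables $u,s,x$. Further dependence is shown by a subscript, and $n$ is always large. Put $a=a_n$, $v=v_n$ and $\alpha_0=\alpha\wedge0$. Fix $q\in[2,4]$ with $q>2r$ and $q\alpha_0>-1$. This is possible by (B), because $\alpha<0$ implies $\tau<1$.

Let $h_n(t)=n^\alpha\sum_{j=0}^k(-1)^j\binom kjg((t-j)/n)$, so that $n^\alpha\Delta^n_{i,k}X=\int h_n(i-ns)\,dL_s$. For $t>k$ the mean value theorem gives
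\[
h_n(t)=n^{-\gamma}g^{(k)}(t'/n),\qquad h_n'(t)=n^{-\gamma-1}g^{(k+1)}(t''/n)
\]
for some $t',t''\in[t-k,t]$. Write $\{t\}$ for the fractional part of $t$. By (A) there is a $\delta_0>0$ such that
\begin{align}
&|h_n(t)|\lesssim\{t\}^{\alpha_0}(1+t)^{-\gamma},&&0<t\le2n,\label{h1}\\
&|h_n(t)|\asymp t^{-\gamma},\quad|h_n'(t)|\asymp t^{-\gamma-1},&&2k\le t\le\delta_0n,\label{h2}\\
&t^\gamma h_n(t)\to(\alpha)_k,&&t\to\infty,\ t/n\to0,\label{h3}\\
&|h_n(i-ns)|\le n^{-\gamma}\bar g(s),&&s<-1.\label{h4}
\end{align}
Also, $h_n\to h$ uniformly on bounded sets on which $\{t\}$ is bounded away from $0$.

For $n=i=k$ and large $-s$, monotonicity gives $|h_n(i-ns)|\ge k^{-\gamma}\bar g(s-1)$. The existence of $X$ therefore implies
\[
\int_{-\infty}^1\int\big(1\wedge x^2\bar g(s)^2\big)\,\nu(dx)\,ds<\infty .
\]
Since $\nu\ne0$ and $\bar g$ is bounded, $\bar g$ is square integrable. The jumps excluded by $\Omega_Q$ have finite intensity, so $\PP(\Omega_Q)>0$, and $\PP(\Omega_Q)\to1$ as $Q\to\infty$. Conditioning on $\Omega_Q$ deletes these jumps from the intensity, and by symmetry no drift appears. \emph{Until Section~\ref{sec5.4} we work under $\PP_Q=\PP(\,\cdot\,|\,\Omega_Q)$}, and $\|\cdot\|$ is the norm of $L^2(\PP_Q)$.

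To treat the Brownian part and the jumps together, we write
\[
\mu[F]=\int_{-\infty}^1\Big(\int_{|x|\bar g(s)\le Q}F(s,x)\,\nu(dx)+\sigma^2\lim_{x\to0}\frac{F(s,x)}{x^2}\Big)ds .
\]
We split $\mu=\mu_0+\mu_\infty$ into the parts $s\in[-1,1]$ and $s<-1$. Note that $\mu_\infty[x^2\bar g^2]<\infty$. The integral of $F$ against the compensated jump measure is denoted by $I(F)$. If $F=O(x^2)$ at $x=0$, then $\|I(F)\|^2=\mu[F^2]$. Set
\[
Y_i=n^\alpha\Delta^n_{i,k}X/a,\qquad y_i(s,x)=xh_n(i-ns)/a,\qquad S_n=\sum_i\big(|Y_i|^p-\E|Y_i|^p\big).
\]
By \eqref{h1} and \eqref{h4}, $Y_i$ has a finite $q$th moment. We have $V_n-b_n=(n^{-\alpha}a)^pS_n$ and
\begin{equation}\label{cf}
\E\exp\Big(\mathrm i\sum_iu_iY_i\Big)=\exp\Big(-\mu\Big[1-\cos\sum_iu_iy_i\Big]\Big).
\end{equation}
We shall use three further sequences,
\begin{equation}\label{cNm}
c_n=\Lambda(1/a),\qquad N=na^\tau,\qquad m=1+\frac1n\int_{|x|\le Q}\ell(x/a)^2\,\nu(dx).
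\end{equation}
Direct computation gives $\ell\le\Lambda$ and
\begin{equation}\label{Lam}
\Lambda(y)\asymp\int_0^1\ell(uy)\,u^{-1-p}du,\qquad \ell(uy)\lesssim u^p\Lambda(y)\quad(u\le1).
\end{equation}
Moreover, $\ell(uy)/\ell(y)$ always lies between $u^\tau$ and $u^2$.

For $s\in[-1,1]$ let $\vartheta_s=\lceil ns\rceil-ns$ and $\xi=\vartheta_s^{\alpha_0}|x|/a$. Then \eqref{h1} and \eqref{h4} read
\begin{equation}\label{env}
|y_i|\lesssim\xi\,(1+i-ns)^{-\gamma}\1_{\{s<i/n\}}\quad(s\ge-1),\qquad|y_i|\le N^{-\gamma}|x|\bar g(s)\quad(s<-1).
\end{equation}

\begin{lem}\label{elem}
Let $e_i(u)=1\wedge|uy_i|$, $u>0$.
\begin{itemize}
\item[(a)] For $\rho>\tau$ and $s\in[-1,1]$ we have $\sum_ie_i(u)^\rho\lesssim_\rho(u\xi)^\rho\wedge(u\xi)^\tau$.
\item[(b)] If the set $E$ is defined in terms of $(x,\vartheta_s)$, then $\mu_0[\1_Ee_i(u)^2]\lesssim n^{-1}\mu_0[\1_E\ell(u\xi)]$.
\item[(c)] We have $\mu_0[\ell(\xi)]\lesssim n$, $\mu_0[\ell(\xi)^2]\lesssim nm$, and $\mu_0[\1_{\{\vartheta_s\le\delta\}}\Lambda(\xi)^2]\lesssim\delta^{1+q\alpha_0}v^2$ for $\delta\le1$.
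\item[(d)] For $s\in[-1,1]$ and $|x|\le Q$ we have $\Lambda(\xi)\lesssim c_n|x|^r\vartheta_s^{q\alpha_0/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows by summing \eqref{env} separately over the lags below and above $(u\xi)^\tau$. For (b), cut the $s$-integral into cells of length $1/n$. On each cell $\vartheta_s$ is uniformly distributed, and the sum over the cells is the sum in (a) with $\rho=2$.

For $\lambda\ge1$ we have
\[
\ell(\lambda y)\le\lambda^2\ell(y),\qquad\ell(\lambda y)^2\le\lambda^q\big(\ell(y)+\ell(y)^2\big),\qquad\Lambda(\lambda y)^2\lesssim\lambda^q\big(\ell(y)+\Lambda(y)^2\big).
\]
For $|y|\ge1$ the last two bounds follow from $q>2r$. For $|y|<1$ they follow from $\ell(z)^2\le\Lambda(z)^2\lesssim|z|^q$ and $q\ge2$. Taking $\lambda=\vartheta_s^{\alpha_0}$ and $y=x/a$ and integrating gives (c). Part (d) follows from $\Lambda(z)\lesssim|z|^r(1+\1_{\{p=\tau\}}\log_+|z|)$.
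\end{proof}

\begin{lem}\label{seq}
\begin{itemize}
\item[(a)] We have $a\lesssim n^{-1/2}$, $N\to\infty$, $m=o(n)$, $a^{-2\tau}\lesssim nm\le v^2$ and $a^{-\tau}\le c_n\lesssim v$.
\item[(b)] If $J(2r)=\infty$, then $r<1$ and $c_n=o(v)$.
\item[(c)] If $J(2r)<\infty$, then $v\asymp c_n$. In the mixed case $na^2\to\sigma^2$, and otherwise $n=o(c_n^2)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{an} and dominated convergence, $na^2\to\sigma^2$ for every driver. Since $a^\tau\ell(x/a)\to|x|^\tau$ and $J(\tau)=\infty$, Fatou's lemma gives $N\to\infty$. The bound $\ell(x/a)\lesssim a^{-\tau}$ for $|x|\le Q$ gives $m\lesssim a^{-\tau}=n/N$. The lower bounds for $nm$ and $v$ hold because $\nu$ charges some set $\{\delta\le|x|\le Q\}$. This proves (a).

In (b) we have $r<1$ since $J(2)<\infty$. If $\sigma>0$, then $c_n^2=o(a^{-2})=o(n)$. If $\sigma=0$, apply Fatou's lemma to $\Lambda(x/a)/c_n\to|x|^r$.

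In (c), the bound $\Lambda(x/a)\lesssim c_n|x|^r$ gives $v^2\lesssim n+c_n^2$. If $r>1$, then $n\lesssim a^{-2}=o(c_n^2)$. In the mixed case $c_n=1/a$. In the remaining case $r\le1$ and $\sigma=0$. Then $a^{2r}\ell(x/a)$ is bounded by $|x|^{2r}$ and tends to $0$, so $na^{2r}\to0$.
\end{proof}

Finally, let $\psi_i(u)=\mu[1-\cos uy_i]$. By Lemma~\ref{elem} and \eqref{env},
\begin{equation}\label{psi}
\psi_i(u)\lesssim u^\tau\vee u^2,\qquad\psi_i(u)=\psi(u)+O(u^2N^{-2\gamma}).
\end{equation}
Here $\psi(u)$ is the contribution of $s\in[i/n-1,i/n]$, which does not depend on $i$. Lemma~\ref{osc} of the Appendix provides the lower bound
\begin{equation}\label{low}
\mu\big[\1_{\{s>(i-d)/n\}}(1-\cos uy_i)\big]\gtrsim u^\tau\wedge\frac dm,\qquad u\ge1,\quad4k\le d\le n.
\end{equation}

\section{Proof of Theorem~\ref{th1}}\label{sec4}

By Lemma~\ref{seq} it remains to show that $\|S_n\|\asymp v$. We decompose $S_n$ into frequencies, estimate each frequency, and then prove the two bounds.

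\subsection{A decomposition into frequencies}
Let $\pi(du)$ be the multiple of $u^{-1-p}du$ on $(0,\infty)$ for which $|y|^p=\int(1-\cos uy)\,\pi(du)$. Put
\[
H_i(u)=\E[\cos uY_i]-\cos uY_i,\qquad\varphi_i(u)=e^{-\psi_i(u)}(1-\cos uy_i),\qquad R_i(u)=H_i(u)-I(\varphi_i(u)).
\]
Adding a jump $(s,x)$ changes $H_i(u)$ by $\varphi_i(u)$ on average, since $\E\sin uY_i=0$. By the Mecke formula \cite[Chapter 4]{LP}, $I(\varphi_i(u))$ is thus the orthogonal projection of $H_i(u)$ onto the space of the integrals $I(F)$. Let
\[
H(u)=\sum_iH_i(u),\qquad R(u)=\sum_iR_i(u),\qquad\Psi_K=\int_0^K\sum_i\varphi_i(u)\,\pi(du).
\]
For every $K\ge1$ we obtain
\begin{equation}\label{dec}
S_n=I(\Psi_K)+\int_0^KR(u)\,\pi(du)+\int_K^\infty H(u)\,\pi(du).
\end{equation}
The integrals converge in $L^2$, because $\|H_i(u)\|\le C_n(1\wedge u^{q/2})$ and $q/2>p$.

Since $\gamma>1/2$, Lemma~\ref{seq}(a) gives
\begin{equation}\label{far}
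nN^{-2\gamma}=a^{-\tau}N^{1-2\gamma}=o(c_n).
\end{equation}
Together with Lemma~\ref{elem}(a), \eqref{Lam} and \eqref{env}, this shows that
\begin{equation}\label{Psi}
0\le\Psi_K\lesssim_K\Lambda(\xi)\quad(s\in[-1,1]),\qquad\mu_\infty[\Psi_K^2]=o(c_n^2).
\end{equation}

For frequencies $u,u'$ define
\[
A_{ij}=\mu[(1-\cos uy_i)(1-\cos u'y_j)]\ge0,\qquad B_{ij}=\mu[\sin uy_i\,\sin u'y_j].
\]
The addition formula for the cosine and \eqref{cf} give
\[
\E\cos(uY_i\pm u'Y_j)=\exp\big(-\psi_i(u)-\psi_j(u')+A_{ij}\mp B_{ij}\big).
\]
Consequently
\begin{equation}\label{cov}
\cov(H_i(u),H_j(u'))=e^{-\psi_i(u)-\psi_j(u')}\big(e^{A_{ij}}\cosh B_{ij}-1\big)\ge0 .
\end{equation}
The covariance of $R_i(u)$ and $R_j(u')$ is obtained by subtracting $A_{ij}$ inside the bracket. From now on $u'=u$. Let $\mathcal E_{ij}=\max_\pm\E\cos u(Y_i\pm Y_j)\le1$. Expanding the exponentials yields
\begin{equation}\label{cov2}
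\begin{split}
\cov(H_i(u),H_j(u))&\le\mathcal E_{ij}\,\big(1\wedge(A_{ij}+B_{ij}^2)\big),\\
\cov(R_i(u),R_j(u))&\le1\wedge(A_{ij}^2+B_{ij}^2).
\end{split}
\end{equation}

\subsection{Estimates for single frequencies}

\begin{prop}\label{freq}
\begin{itemize}
\item[(a)] We have $\|H(u)\|\lesssim v$ for $u\ge1$.
\item[(b)] We have $\int_0^1\|R(u)\|\,\pi(du)\lesssim v$. If $\tau<1$, there is an $\varepsilon>0$ such that $\|R(u)\|\lesssim u^{p+\varepsilon}v$ for $u\le1$.
\item[(c)] If $J(2r)<\infty$ and we are not in the mixed case, then $\int_0^K\|R(u)\|\,\pi(du)=o(c_n)$ for every $K$.
\end{itemize}
\end{prop}

\begin{proof}
Write $A=A^0+A^\infty$ and $B=B^0+B^\infty$ according to $\mu=\mu_0+\mu_\infty$. By \eqref{env} and \eqref{far},
\begin{equation}\label{f0}
\sum_{i,j}\big(A^\infty_{ij}+(B^\infty_{ij})^2\big)\lesssim u^4n^2N^{-4\gamma}=u^4\,o(c_n^2).
\end{equation}
Define
\[
\mathfrak a(u)^2=\sum_{i,j}(A^0_{ij})^2+\1_{\{\tau<1\}}\sum_{i,j}(B^0_{ij})^2,\qquad\mathfrak b(u)^2=\1_{\{\tau>1\}}\sum_{i,j}1\wedge(B^0_{ij})^2 .
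\]
Then \eqref{cov2} and \eqref{f0} give
\begin{equation}\label{Rab}
\|R(u)\|\lesssim\mathfrak a(u)+\mathfrak b(u)+u^2\,o(c_n).
\end{equation}

\emph{Step (i): the term $\mathfrak a$.} Let $E$ be a set as in Lemma~\ref{elem}(b). Let $A^E,B^E,\mathfrak a_E$ be computed with $\mu_0[\1_E\,\cdot\,]$ in place of $\mu_0$, and put $\bar\psi_E(u)=n^{-1}\mu_0[\1_E\ell(u\xi)]$. The Cauchy--Schwarz inequality gives $A^E_{ij}+|B^E_{ij}|\lesssim\bar\psi_E(u)$. Lemma~\ref{elem}(a), with $\rho=2$ and $\rho=1$ respectively, gives
\begin{equation}\label{sums}
\sum_{i,j}A^E_{ij}\lesssim\mu_0[\1_E\ell(u\xi)^2],\qquad\sum_{i,j}|B^E_{ij}|\lesssim\mu_0\big[\1_E(\ell(u\xi)+\ell(u\xi)^2)\big]\quad\text{if }\tau<1 .
\end{equation}
Hence
\begin{equation}\label{aE}
\mathfrak a_E(u)^2\lesssim n\bar\psi_E(u)^2+\bar\psi_E(u)\,\mu_0[\1_E\ell(u\xi)^2].
\end{equation}

Take first for $E$ the whole space, and drop the subscript. We have $\bar\psi(u)\lesssim u^\tau\vee u^2$. For $u\ge1$ it follows that $\mathfrak a(u)\lesssim u^3v$. For $u\le1$, \eqref{Lam} bounds the second term of \eqref{aE} by $Cu^{2p+\tau}v^2$. For the first term we split at $\xi=z:=u^{-(2-p)/4}$. On $\{\xi\le z\}$ we have $\ell(u\xi)\le u^2z^2\ell(\xi)$. On $\{\xi>z\}$ we use $\ell(u\xi)\lesssim u^p\Lambda(\xi)$, the Cauchy--Schwarz inequality and $\mu_0[\1_{\{\xi>z\}}]\lesssim nz^{-\tau}$. This gives
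\[
\sqrt n\,\bar\psi(u)\lesssim u^2z^2\sqrt n+u^pz^{-\tau/2}v .
\]
Therefore, for some $\varepsilon\in(0,2-p)$,
\begin{equation}\label{a}
\mathfrak a(u)\lesssim u^{p+\varepsilon}v\quad(u\le1),\qquad\mathfrak a(u)\lesssim u^3v\quad(u\ge1).
\end{equation}

Now assume the hypothesis of (c), so that $v\asymp c_n$ and $n=o(c_n^2)$, and fix $u$. For $E=\{|x|\le\delta\}$, \eqref{aE} and Lemma~\ref{elem}(d) give
\[
\mathfrak a_E(u)^2\lesssim_un+c_n^2\int_{|x|\le\delta}|x|^{2r}\,\nu(dx).
\]
For $E=\{|x|>\delta\}$ we have $\bar\psi_E(u)\lesssim_{u,\delta}1/N$, so $\mathfrak a_E(u)^2\lesssim_{u,\delta}n+v^2/N$. Letting $n\to\infty$ and then $\delta\to0$ shows that $\mathfrak a(u)=o(c_n)$. By \eqref{a} and dominated convergence,
\begin{equation}\label{a2}
\int_0^K\mathfrak a(u)\,\pi(du)=o(c_n).
\end{equation}

\emph{Step (ii): the term $\mathfrak b$.} Let $\tau>1$. Then $1/2<\gamma<1$ and $\alpha>0$, and \eqref{env} gives
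\[
|B^0_{ij}|\lesssim\frac{u^2}{a^2n}\int_0^\infty(1+t)^{-\gamma}(1+t+|i-j|)^{-\gamma}dt\lesssim\frac{u^2}{a^2n}(1+|i-j|)^{1-2\gamma}.
\]
Since $\tau(2\gamma-1)=2-\tau<1$, we can choose $\theta\in(\tau,2)$ with $\theta(2\gamma-1)<1$ and $\theta\ne p$. We have $1\wedge(B^0_{ij})^2\lesssim|B^0_{ij}|^\theta(1\wedge(u/a)^2)^{2-\theta}$. Summing over $i,j$ gives
\[
\mathfrak b(u)\lesssim n^{1-\gamma\theta}\big((u/a)^\theta\wedge(u/a)^2\big).
\]
Note that $\gamma\theta>1$ and $n^{1-\gamma\theta}a^{-\theta}=N^{1-\gamma\theta}a^{-\tau}=o(c_n)$. It follows that
\begin{equation}\label{b}
\mathfrak b(u)\lesssim u^2v\quad(u\ge1),\qquad\int_0^K\mathfrak b(u)\,\pi(du)\lesssim_Kn^{1-\gamma\theta}a^{-(\theta\vee p)}=o(c_n).
\end{equation}
Parts (b) and (c) now follow from \eqref{Rab}, \eqref{a}, \eqref{a2} and \eqref{b}.

\emph{Step (iii): high frequencies.} Let $u\ge1$ and $d=j-i\ge4k$. Since $y_i=0$ for $s>i/n$, \eqref{cf} and \eqref{low} give
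\[
\mathcal E_{ij}\le\exp\big(-\mu[\1_{\{s>i/n\}}(1-\cos uy_j)]\big)\le e^{-u^\tau/C}+e^{-d/(Cm)}.
\]
For $0\le d<4k$ the same bound holds up to a constant, as $m\ge1$. By \eqref{f0}, \eqref{sums}, \eqref{a} and \eqref{b} we have $\sum_{i,j}1\wedge(A_{ij}+B_{ij}^2)\lesssim u^6v^2$. Hence \eqref{cov2} yields
\[
\|H(u)\|^2\lesssim e^{-u^\tau/C}u^6v^2+nm\lesssim v^2 .\qedhere
\]
\end{proof}

\subsection{End of the proof}
The upper bound $\|S_n\|\lesssim v$ follows from \eqref{dec} with $K=1$, \eqref{Psi}, Lemma~\ref{elem}(c) and Proposition~\ref{freq}.

For the lower bound, integrating \eqref{cov} shows that the variables $|Y_i|^p$ are non-negatively correlated. By \eqref{psi} the laws of the $Y_i$ form a tight family. Their limit points as $n\to\infty$ are infinitely divisible, and they are non-degenerate because $\psi_i(1)\gtrsim1$ by \eqref{low}. Such laws have unbounded support. Hence $\var(|Y_i|^p)\gtrsim1$, and so $\|S_n\|^2\gtrsim n$.

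Next, the projection of $S_n$ onto the integrals $I(F)$ has kernel $\Psi_\infty\ge\Psi_1\ge0$. Thus $\|S_n\|^2\ge\mu[\Psi_1^2]$. By \eqref{psi} we have $\Psi_1\gtrsim\sum_iy_i^2\wedge|y_i|^p$. Let $0<s<1/2$ and $a\le|x|\le Q$, and put $y=|x|/a$. Since $y^\tau=o(n)$, \eqref{h2} gives
\[
\Psi_1(s,x)\gtrsim\sum_{1\le l\le y^\tau}(yl^{-\gamma})^p\asymp\Lambda(y).
\]
Finally $\int_{|x|<a}\Lambda(x/a)^2\,\nu(dx)\le n$. Altogether $\|S_n\|\gtrsim v$. \qed

\section{Proof of Theorem~\ref{th2}}\label{sec5}

Recall that $(V_n-b_n)/s_n=S_n/\|S_n\|$. We will use twice the elementary inequality
\begin{equation}\label{norm}
\Big\|\frac S{\|S\|}-\frac{S'}{\|S'\|}\Big\|\le\frac{2\|S-S'\|}{\|S\|}.
\end{equation}

\subsection{Parts (ii) and (iii) outside the mixed case}
Assume that $J(2r)<\infty$ and put
\[
Z_n=I\big(\1_{(0,1]}(s)\,|x|^rW(\vartheta_s)\big).
\]
Its variance equals $\E[W(U_1)^2]\int_{|x|\le Q}|x|^{2r}\,\nu(dx)$ for all $n$. If $p\le\tau$, then $Z_n=Z$.

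If $p>\tau$, then $Z_n$ converges stably to the limit in \eqref{Z} without its last term. Indeed, for the finitely many jumps of size larger than $\delta$, the variables $\vartheta_{T_l}$ converge stably to independent uniform variables by \cite[Lemma 4.1]{BLP}. (That lemma states this for the fractional parts of $n$ times a random vector whose density is $C^1$ on an open convex set and vanishes outside it.) The function $W$ is continuous on $(0,1)$. The compensated sum of the remaining jumps has a variance which tends to $0$ with $\delta$, uniformly in $n$.

\begin{lem}\label{first}
Let $J(2r)<\infty$. For each $K\ge1$ there is a bounded sequence $\kappa_n>0$ such that $\|I(\Psi_K)-\kappa_nc_nZ_n\|=o(c_n)$. If $p>\tau$, then $\kappa_n=1$.
\end{lem}

\begin{proof}
The part $s<-1$ is negligible by \eqref{Psi}. On $[-1,1]$, both $\Psi_K/c_n$ and $|x|^rW(\vartheta_s)$ are bounded by $C_K|x|^r\vartheta_s^{q\alpha_0/2}$, by Lemma~\ref{elem}(d). Since $q\alpha_0>-1$ and $J(2r)<\infty$, it suffices to prove that
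\[
\Psi_K(s,x)/c_n-\kappa_n\1_{\{s>0\}}|x|^rW(\vartheta_s)\to0
\]
for fixed $x\ne0$ and $s\in(-1,1)\setminus\{0\}$, along those $n$ for which $\vartheta_s\ge\delta$, where $\delta>0$ is arbitrary. In the rest of the proof, constants may depend on $K,s,x$ and $\delta$. For $s<0$ we have $\Psi_K\lesssim\sum_iy_i^2\lesssim nN^{-2\gamma}=o(c_n)$. So let $s>0$.

\emph{The case $p<\tau$.} Write the lag as $i-ns=a^{-\tau}t$. The values of $t$ form a grid of mesh $a^\tau\to0$ which extends up to $(1-s)N\to\infty$. By \eqref{h3} we have $a^{-1}h_n(a^{-\tau}t)\to(\alpha)_kt^{-\gamma}$ for $t>0$. By \eqref{env} the terms $1-\cos uy_i$ are bounded by $C(1\wedge u^2t^{-2\gamma})$. Convergence of Riemann sums therefore gives, for each $u$,
\[
a^\tau\sum_i(1-\cos uy_i)\to\kappa\,u^\tau|x|^\tau,\qquad\kappa=\int_0^\infty\big(1-\cos((\alpha)_kt^{-\gamma})\big)dt .
\]
The left side is at most $Cu^\tau$, which is $\pi$-integrable on $(0,K]$. By \eqref{psi} the claim follows with $\kappa_n=\kappa\int_0^Ke^{-\psi(u)}u^\tau\,\pi(du)$.

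\emph{The case $p\ge\tau$.} We have $\Psi_K=\sum_i\Phi_i(y_i)$, where
\[
\Phi_i(y)=\int_0^Ke^{-\psi_i(u)}(1-\cos uy)\,\pi(du)=|y|^p\int_0^{K|y|}e^{-\psi_i(u/|y|)}(1-\cos u)\,\pi(du).
\]
Clearly $\Phi_i(y)\lesssim y^2\wedge|y|^p$. By \eqref{psi}, $\Phi_i(y)/|y|^p\to1$ as $|y|\to\infty$, uniformly in $n$ and $i$. Since $\sum_i1\wedge y_i^2\lesssim a^{-\tau}=o(c_n)$, we obtain
\[
\Psi_K=(1+o(1))\sum_i|y_i|^p\1_{\{|y_i|>1\}}+o(c_n).
\]

If $p>\tau$, dropping the indicator costs $O(a^{-\tau})=o(c_n)$ by Lemma~\ref{elem}(a). Moreover $\sum_i|h_n(i-ns)|^p-W(\vartheta_s)\to0$, by \eqref{h1} and the convergence $h_n\to h$. This gives the claim with $\kappa_n=1$.

If $p=\tau$, the indicator restricts the lags to a range of order $a^{-\tau}=o(n)$. By \eqref{h3} the sum is then asymptotically a harmonic sum, equivalent to $|(\alpha)_kx/a|^\tau\log(a^{-\tau})$. This gives the claim with $\kappa_n=\tau|(\alpha)_k|^\tau$.
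\end{proof}

Outside the mixed case, \eqref{dec}, Proposition~\ref{freq}(a),(c) and Lemma~\ref{first} give
\[
\limsup_{n\to\infty}c_n^{-1}\|S_n-\kappa_nc_nZ_n\|\le CK^{-p},
\]
with $C$ independent of $K$. Since $\|S_n\|\asymp c_n$, \eqref{norm} shows that $S_n/\|S_n\|-Z_n/\varsigma\to0$ in $L^2$. This proves (ii) and (iii) under $\PP_Q$.

\subsection{Part (i)}
In part (i) and in the mixed case we have $\tau<1$. The first two steps below use only this fact.

\emph{Step (i): approximation by independent blocks.} Fix $K,D\ge1$ and take integers $M=M_n$ with $Dm\le M\lesssim_Dm$. Let $\mathcal G_i$ be generated by the increments of $L$ in the window $((i-M)/n,i/n]$, and set
\[
\rho_i=\int_{1/K}^K\E[R_i(u)\,|\,\mathcal G_i]\,\pi(du).
\]
By \eqref{dec}, Proposition~\ref{freq}(a),(b), Lemma~\ref{loc} of the Appendix and $nm\le v^2$,
\begin{equation}\label{appr}
\lim_{K\to\infty}\limsup_{D\to\infty}\limsup_{n\to\infty}\frac1v\Big\|S_n-I(\Psi_K)-\sum_i\rho_i\Big\|=0 .
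\end{equation}
The variables $\rho_i$ are centred and $M$-dependent. We have $\E I(F)^4=3\mu[F^2]^2+\mu[F^4]$ for $F=O(x^2)$. Since $0\le\varphi_i\le2$ and $\mu[\varphi_i(u)^2]\le2\psi_i(u)$, it follows that $\E\rho_i^4\lesssim_K1$.

Let $M'=\lceil\sqrt{nm}\,\rceil$, so that $m=o(M')$ and $M'=o(n)$. Divide $(-1,1]$ into consecutive blocks $\mathcal I_l$ of $M'$ cells of length $1/n$; the last block may be shorter. Let $\zeta_l$ be the sum of those $\rho_i$ whose window lies in $\mathcal I_l$. At most $CnM/M'$ indices are left out. By $M$-dependence,
\begin{equation}\label{blocks}
\Big\|\sum_i\rho_i-\sum_l\zeta_l\Big\|^2\lesssim_K\frac{nM^2}{M'}=o(v^2),\qquad\sum_l\E\zeta_l^4\lesssim_K\frac n{M'}(M'M)^2=o(v^4).
\end{equation}

\emph{Step (ii): a stable central limit theorem for blocks.} Suppose that $\chi_l=\chi_{n,l}$ is a centred function of the increments of $L$ in $\mathcal I_l$ which is invariant under $L\mapsto-L$. Suppose also that $\sum_l\E\chi_l^2\to\varrho^2$ and $\sum_l\E\chi_l^4\to0$. We claim that
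\begin{equation}\label{stab}
\sum_l\chi_l\stab\varrho\,\mathcal N,
\end{equation}
and that in the mixed case this holds jointly with the convergence of $Z_n$.

Convergence in law is Lyapunov's theorem. Let $\Theta$ be a finite vector of increments of $L$ in $[-1,1]$. The vector $(\sum_l\chi_l,\Theta)$ is the row sum of an infinitesimal array of independent vectors, so its limit points are infinitely divisible. Their first marginal is normal, so their L\'evy measure is carried by the hyperplane on which the first coordinate vanishes. The Gaussian covariances between the first coordinate and the others are zero, because the law is invariant under $\Theta\mapsto-\Theta$. Hence the first coordinate is independent of the others. The increments of $L$ outside $[-1,1]$ are independent of all these variables, and \eqref{stab} follows. In the mixed case we add $Z_n$ as a further coordinate. It is also a sum over the blocks and its limit has no Gaussian part, so the same argument applies.

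\emph{Step (iii): conclusion.} Let $J(2r)=\infty$, so that $c_n=o(v)$. Put $F=\Psi_K\1_{\{s>-1,\ \vartheta_s>\delta\}}$. By \eqref{Psi} and Lemma~\ref{elem}(c),
\[
\|I(\Psi_K)-I(F)\|^2\lesssim_K\delta^{1+q\alpha_0}v^2+o(v^2).
\]
Lemma~\ref{elem}(d) gives $\sup F\lesssim_{K,\delta}c_n=o(v)$. Since $\Lambda(\xi)$ is $1/n$-periodic in $s$, we also have $\mu[F^2\1_{\mathcal I_l}]\lesssim_Kv^2M'/n=o(v^2)$. Thus $\sum_l\E I(F\1_{\mathcal I_l})^4=o(v^4)$.

Let $S_n'=\sum_l(\zeta_l+I(F\1_{\mathcal I_l}))$. By \eqref{appr} and \eqref{blocks}, we can make $\limsup_n\|S_n-S_n'\|/v$ as small as we wish by choosing $K$, then $D$, then $\delta$. Since $\|S_n\|\asymp v$, we then have $\|S_n'\|\asymp v$. The summands of $S_n'$ are invariant under $L\mapsto-L$, so \eqref{stab} gives $S_n'/\|S_n'\|\stab\mathcal N$. By \eqref{norm}, part (i) holds under $\PP_Q$.

\subsection{The mixed case}
Here $p=1$, $c_n=1/a$, $na^2\to\sigma^2$ and $v^2\asymp n$. In particular $m$ is bounded, and we take $M$ independent of $n$. Let $\sigma\mathsf B$ be the Brownian part of $L$, and realise the stationary Gaussian sequence as $G_i=\sqrt n\int h(i-ns)\,d\mathsf B_s$.

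Since $n^{-1}\int_{|x|\le Q}\ell(x/a)\,\nu(dx)\to0$, the jump part of $\psi_i(u)$ tends to $0$, uniformly in $i$ and $u\le K$. Also $h_n\1_{(0,2n]}\to h$ in $L^2(\R)$, by \eqref{h1}. Using \eqref{env} for $s<-1$, we conclude that $Y_i-G_i\to0$ in probability and $I(\varphi_i(u))\to0$ in $L^2$, with the same uniformity. Therefore $\max_i\|\rho_i-\rho_i'\|\to0$, where
\[
\rho_i'=\E[f_K(G_i)\,|\,\mathcal G_i]-\E f_K(G_i),\qquad f_K(y)=\int_{1/K}^K(1-\cos uy)\,\pi(du).
\]
The differences $\rho_i-\rho_i'$ are $M$-dependent and the law of $(\rho_i')$ does not depend on $n$. Hence
\[
\frac1n\Big\|\sum_i\rho_i\Big\|^2\to\eta^2_{K,D}:=\sum_{d\in\mathbb Z}\cov(\rho_0',\rho_d').
\]

The derivative of $f_K$ is a difference of sine integrals, so it is bounded uniformly in $K$. Thus $\rho_i'$ is a uniformly Lipschitz function of the part of $G_i$ in its window. For jointly Gaussian variables, the covariance of two such functions is bounded in modulus by a constant times that of the variables. So
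\[
|\cov(\rho_0',\rho_d')|\lesssim\int|h(t)h(t+d)|\,dt,
\]
which is summable in $d$ because $\gamma>1$. By dominated convergence, $\eta^2_{K,D}\to\eta^2$ as $D\to\infty$ and then $K\to\infty$.

By Lemma~\ref{first}, \eqref{appr} and \eqref{blocks}, the variable $aS_n$ is approximated in $L^2$ by $Z_n+a\sum_l\zeta_l$. These two terms are orthogonal. By \eqref{stab} the second converges to $\sigma\eta_{K,D}\mathcal N$, jointly with $Z_n$. Letting $D\to\infty$ and then $K\to\infty$ gives $aS_n\stab Z$ and $a\|S_n\|\to\varsigma$. This completes the proof of (iii) under $\PP_Q$.

\subsection{Removing the conditioning}\label{sec5.4}
Let $Q'>Q$, and mark the quantities defined with $Q'$ by a prime. In case (i) we read $Z=Z'=\mathcal N$ and $\varsigma=\varsigma'=1$. In all cases $Z'=Z-z$ for a constant $z$.

We have shown that $(V_n-b_n')/s_n'\to Z'/\varsigma'$ under $\PP_{Q'}$, stably or in probability. The same then holds under $\PP_Q=\PP_{Q'}(\,\cdot\,|\,\Omega_Q)$. Under $\PP_Q$ we also have $(V_n-b_n)/s_n\to Z/\varsigma$, and $Z$ has a finite positive variance. The convergence of types theorem yields
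\[
s_n'/s_n\to\varsigma'/\varsigma,\qquad(b_n'-b_n)/s_n\to z/\varsigma .
\]
Hence $(V_n-b_n)/s_n\to Z/\varsigma$ under $\PP_{Q'}$, in the asserted mode. Since $\PP(\Omega_{Q'})\to1$ as $Q'\to\infty$, the convergence holds under $\PP$. \qed

\section{Appendix}

Both lemmas refer to the measure $\PP_Q$ and the notation of Sections~\ref{sec3}--\ref{sec5}.

\begin{lem}\label{osc}
The lower bound \eqref{low} holds.
\end{lem}

\begin{proof}
Let $\lambda>0$ and $2k\le T\le\delta_0n/2$. By \eqref{h2}, the function $\lambda h_n$ maps $[T,2T]$ monotonically onto an interval of length $z\asymp\lambda T^{-\gamma}$, with a derivative of order $z/T$. The average of $1-\cos$ over any interval of length $z$ is at least $1-|\sin(z/2)|/(z/2)\gtrsim1\wedge z^2$. Substitution gives
\[
\int_T^{2T}(1-\cos\lambda h_n(t))\,dt\gtrsim T\,(1\wedge\lambda^2T^{-2\gamma}).
\]
Choosing for $T$ the point of $[2k,(d\wedge\delta_0n)/2]$ closest to $\lambda^\tau$, we obtain
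\[
\int_0^d(1-\cos\lambda h_n(t))\,dt\gtrsim\ell(\lambda)\wedge d .
\]
Since also $\int_0^dh_n^2\gtrsim1$, the left side of \eqref{low} is at least a constant times
\[
\frac1n\Big(\frac{\sigma^2u^2}{a^2}+\int_{|x|\le Q}\big(\ell(ux/a)\wedge d\big)\,\nu(dx)\Big).
\]
If $u\ge1$ and $\ell(x/a)\le2m$, then $\ell(ux/a)\wedge d\ge\ell(x/a)\,(u^\tau\wedge\frac d{2m})$. By the definition of $m$, the set $\{\ell(x/a)>2m\}$ contributes at most $n/2$ to the first equation in \eqref{an}. This proves \eqref{low}.
\end{proof}

\begin{lem}\label{loc}
Let $\tau<1$ and $Dm\le M\lesssim_Dm$. Then
\[
\limsup_{n\to\infty}\ \sup_{u\le K}\ \frac1{nm}\Big\|\sum_i\big(R_i(u)-\E[R_i(u)\,|\,\mathcal G_i]\big)\Big\|^2\lesssim_KD^{-(\gamma-1)/2}+D^{-1/2}.
\]
\end{lem}

\begin{proof}
Constants may depend on $K$. Let $f_i=e^{\mathrm iuy_i}-1$. We use the Wiener--It\^o chaos expansion of an exponential (see \cite{Ito} and \cite[Chapters 12 and 18]{LP}):
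\[
e^{\mathrm iuY_i}=e^{-\psi_i(u)}\sum_{l\ge0}\frac1{l!}I_l(f_i^{\otimes l}).
\]
Here the multiple integrals $I_l$ are taken with respect to the jumps and the Brownian part together, and the underlying inner product is $\mu[f\overline{f'}]$. The variable $-R_i(u)$ is the real part of the sum over $l\ge2$. Conditioning on $\mathcal G_i$ restricts all $l$ arguments of the kernel to the window of $i$. In the difference, at least one argument therefore satisfies $s\le(i-M)/n$. Put
\[
C_{ij}=\mu[|f_if_j|],\qquad C'_{ij}=\mu\big[|f_if_j|\1_{\{s\le(i-M)/n\}}\big].
\]
We have $|f_i|\lesssim e_i(1)$ and $C_{ij}\lesssim1$. By the isometry for multiple integrals, the squared norm in the lemma is at most
\begin{equation}\label{CC}
\sum_{i,j}\sum_{l\ge2}\frac{l\,C'_{ij}C_{ij}^{l-1}}{l!}\lesssim\sum_{i,j}C_{ij}C'_{ij}.
\end{equation}
Since $\gamma>1$, Lemmas~\ref{elem} and~\ref{seq} and \eqref{env} give
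\begin{equation}\label{sumC}
\sum_{i,j}C_{ij}\lesssim\mu_0[(\xi\wedge\xi^\tau)^2]+n^2N^{-2\gamma}\lesssim nm+a^{-2\tau}N^{2-2\gamma}\lesssim nm .
\end{equation}

Split $C'_{ij}=C''_{ij}+C'''_{ij}$, where $C''_{ij}$ is the contribution of the set $E=\{s\ge-1,\ \ell(\xi)\le\sqrt D\,m\}$. On $E$ we have $\xi\le(\xi\wedge\xi^\tau)(\sqrt D\,m)^{\gamma-1}$. Hence, on $E$,
\[
\sum_{i:\,i-ns\ge M}e_i(1)\lesssim\xi M^{1-\gamma}\le D^{-(\gamma-1)/2}(\xi\wedge\xi^\tau).
\]
It follows that $\sum_{i,j}C''_{ij}\lesssim D^{-(\gamma-1)/2}nm$. For the remaining part, the Cauchy--Schwarz inequality and Lemma~\ref{elem}(b),(c) give
\[
\max_{i,j}C'''_{ij}\lesssim\frac1n\mu_0\big[\ell(\xi)\1_{\{\ell(\xi)>\sqrt D\,m\}}\big]+N^{-2\gamma}\lesssim D^{-1/2}+N^{-2\gamma}.
\]
Inserting these two bounds into \eqref{CC}, and using $C_{ij}\lesssim1$ for the first and \eqref{sumC} for the second, completes the proof.
\end{proof}

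\end{document}
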